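\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\BHom}{\overline{\mathrm{Hom}}}
\newcommand{\BEnd}{\overline{\mathrm{End}}}
\newcommand{\Bim}{\operatorname{Bim}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\QN}{\operatorname{QN}}
\newcommand{\bt}{\beta^{(2)}}
\newcommand{\ct}{\mathbin{\overline{\otimes}}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
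\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\Hreg}{\mathcal{H}_{\mathrm{reg}}}

\begin{document}

\begin{center}
{\LARGE\boldmath\bf An index inequality for $L^2$-Betti numbers of quasi-regular inclusions and $C^*$-tensor categories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Let $T\subset R$ be an irreducible, unimodular, quasi-regular inclusion of type $\mathrm{II}_1$ factors, and let $T\subset S\subset Q\subset R$. Suppose that $S$ is joined to $R$ by a chain of quasi-regular inclusions and that the $L^2$-Betti numbers of $T\subset S$ vanish below degree $n$. We prove that $[R:Q]\,\bt_n(T\subset R)\leq\bt_n(T\subset Q)$. This answers a question of Valvekens. It also extends his vanishing theorem for rigid $C^*$-tensor categories by one degree, giving a categorical version of theorems of Gaboriau and Sauer--Thom. For discrete groups, we prove the same inequality under the weak normality conditions of Bader--Furman--Sauer. In particular, we answer a question of Hillman on subnormal subgroups.
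\end{abstract}

\section{Introduction}

The low-degree $L^2$-Betti numbers of a countable group $\Gamma$ are controlled by its normal subgroups in two ways. Suppose that $\Lambda\lhd\Gamma$ satisfies $\bt_i(\Lambda)=0$ for all $i<n$. First, $\bt_i(\Gamma)=0$ for all $i<n$, by a theorem of L\"uck \cite[Theorem~7.2]{lueck}. Second, if $\Lambda$ has infinite index and $\bt_n(\Lambda)$ is merely finite, then $\bt_n(\Gamma)=0$ as well. This is due to Gaboriau \cite[Th\'eor\`eme~6.8]{gaboriau} for $n=1$ and to Sauer and Thom \cite{st} in general.

Both statements have been extended beyond normal subgroups. Bader, Furman and Sauer \cite{bfs} proved the first under a condition on intersections of conjugates of $\Lambda$, which covers almost-normal subgroups. Peterson and Thom \cite[Theorem~5.12]{pt} proved the second under a similar condition when $n=1$. S\'anchez-Peralta \cite{sp} showed that in the second statement it suffices to have $\bt_n(\Delta)<\infty$ for some infinite-index subgroup $\Delta$ containing $\Lambda$, and that $\Lambda$ may be subnormal of depth two. For subnormal subgroups of arbitrary depth he obtained $\bt_n(\Gamma)\leq\bt_n(\Delta)$. He left open the question of Hillman \cite{hillman} whether $\bt_1(\Gamma)=0$ as soon as a finitely generated subgroup of infinite index contains an infinite subnormal subgroup.

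Popa, Shlyakhtenko and Vaes \cite{psv} defined $L^2$-Betti numbers for quasi-regular inclusions of type $\mathrm{II}_1$ factors, a framework containing both discrete groups and rigid $C^*$-tensor categories. For categories, a scaling formula along finite-index inclusions was found in \cite{krvv}, and Valvekens \cite[Theorem~3.8]{valvekens} proved the first of the two statements above for almost-normal subcategories. He asked whether it holds for arbitrary towers $T\subset S\subset R$ of quasi-regular inclusions \cite[Question~5.1]{valvekens}. To our knowledge, no version of the second statement was available for categories or for quasi-regular inclusions.

Our first main result, Theorem~\ref{thm:main}, gives both statements for all irreducible unimodular quasi-regular inclusions, in the form of a single inequality. Let $T\subset S\subset Q\subset R$, where $S$ is joined to $R$ by a possibly transfinite chain of quasi-regular inclusions. If $\bt_i(T\subset S)=0$ for all $i<n$, then
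\[
[R:Q]\;\bt_n(T\subset R)\leq\bt_n(T\subset Q)\,.
\]
Here and below, $\infty\cdot0=0$. The constant is optimal, since equality holds whenever $[R:Q]<\infty$.

The proof keeps track of subspaces as well as their dimensions. We show that the $L^2$-cycles of $T\subset S$ generate the reduced $L^2$-homology of $T\subset R$ in degree $n$ as a \emph{one-sided} $R$-module. That they generate it as a bimodule follows from a relative bar resolution, an idea taken from \cite{bfs,valvekens}. The passage from two sides to one is the new step. One-sided generation is transitive along chains, and it produces the factor $[R:Q]$ when dimensions are measured in the category of $R$-$Q$-bimodules.

In the second part we return to groups, where normality can be relaxed further. Theorem~\ref{thm:groups} proves the same inequality for chains whose steps satisfy a condition of Bader--Furman--Sauer type. It contains all the results on groups quoted above, and answers Hillman's question. Its proof combines the Bernoulli shift used in \cite{pt} with the dimension shifting of \cite{bfs}.

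\section{Preliminaries}

\subsection{Dimension theory}

Let $\cM$ be a properly infinite von Neumann algebra with a normal semifinite faithful (n.s.f.) trace $\Tr$. The L\"uck dimension of a right $\cM$-module $E$ is the supremum of $\Tr(p)$ over the finite-trace projections $p$ such that $p\cM$ embeds in $E$. Left modules are treated in the same way. The dimension is additive on short exact sequences and continuous along directed unions; see \cite[\S~6.1]{lueck} and \cite[Appendix~A]{kpv}.

For $I\subset\cM$, let $\ell(I)$ be the join of the left supports of the elements of $I$. If $I$ is a right ideal, then
\begin{equation}\label{eq:ideal}
\dim I=\Tr(\ell(I))\,.
\end{equation}
Indeed, $I\subset\ell(I)\cM$, and $I$ contains the spectral projections $1_{(\delta,\infty)}(\sum x_ix_i^*)$ for all $\delta>0$ and all finite families $x_i\in I$.

For a von Neumann algebra $N$ with a finite trace, the algebra $\cU(N)$ of affiliated operators is von Neumann regular and self-injective, and it is the maximal ring of quotients of $N$ \cite{berberian}. In particular, every $N$-linear map from a right ideal of $N$ to $N$ is left multiplication by an element of $\cU(N)$. The use of this fact for $L^2$-invariants goes back to Thom \cite{thom}, and the next two results are variants of his duality theorem.

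Call a right $\cM$-module \emph{elementary} if it is a countable algebraic direct sum of modules $p\cM$ with $\Tr(p)<\infty$.

\begin{lemma}\label{lem:extend}
Let $C$ be a quotient of an elementary module, $C_0\subset C$ a submodule and $f:C_0\to p\cM$ a module map, where $\Tr(p)<\infty$. For every $\varepsilon>0$ there is a projection $q\leq p$ with $\Tr(p-q)<\varepsilon$ such that $qf$ extends to a module map $C\to q\cM$.
\end{lemma}

\begin{proof}
We can adjoin the generators of $C$ one at a time, with errors $\varepsilon2^{-k}$, and then take the infimum of the resulting projections. So assume that $C=C_0+\xi\cM$, where $\xi=\xi e$ for a finite-trace projection $e\geq p$. Put $N=e\cM e$ and $I=\{x\in e\cM\mid\xi x\in C_0\}$. Then $Ie$ is a right ideal of $N$, so there is $y\in p\,\cU(N)$ with $f(\xi x)=yx$ for all $x\in Ie$. Choose $q\leq p$ with $\Tr(p-q)<\varepsilon$ and $qy$ bounded.

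Every $x\in I$ has a polar decomposition $x=|x^*|u$ with $|x^*|=xu^*\in Ie$. Hence $qf(\xi x)=qyx$ for all $x\in I$. The formula $\eta+\xi x\mapsto qf(\eta)+qyx$, for $\eta\in C_0$ and $x\in e\cM$, therefore defines an extension.
\end{proof}

\begin{proposition}\label{prop:duality}
For a chain complex $E_\bullet$ of elementary modules, with $n$-cycles $Z_n$, the following numbers are equal:
\begin{enumerate}[(a)]
\item $\dim H_n(E_\bullet)$;
\item the supremum of $\Tr(\ell(c(Z_n)))$ over the module maps $c:E_n\to\cM$ with $c\partial=0$;
\item $\dim H^n(\Hom_\cM(E_\bullet,L^2(\cM)))$.
\end{enumerate}
\end{proposition}

\begin{proof}
The right ideal $c(Z_n)$ is a quotient of $H_n(E_\bullet)$, so (b)${}\leq{}$(a) by \eqref{eq:ideal}. Conversely, suppose that $p\cM\subset H_n(E_\bullet)\subset E_n/\partial E_{n+1}$ with $\Tr(p)<\infty$. Lemma~\ref{lem:extend}, applied to the identity of $p\cM$, gives $c$ with $\Tr(\ell(c(Z_n)))>\Tr(p)-\varepsilon$. So (a)${}={}$(b).

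If $c$ is as in (b) and $q\leq\ell(c(Z_n))$ has finite trace, then $x\mapsto[xc]$ embeds $\cM q$ in the cohomology, because coboundaries vanish on $Z_n$. So (b)${}\leq{}$(c).

Finally, let $x\mapsto[xc]$ be an embedding of $\cM q$ in the cohomology, with $\Tr(q)<\infty$ and $c=qc$. Since $E_n$ is countably generated, there is $q'\leq q$ with $\Tr(q-q')<\varepsilon$ such that $q'c$ takes values in $\cM$. Put $r=q'-\ell(q'c(Z_n))$. Then $rc$ vanishes on $Z_n$, so it factors through $\partial E_n\subset E_{n-1}$. If $r\neq0$, Lemma~\ref{lem:extend} gives a nonzero projection $r'\leq r$ such that $r'c$ is a coboundary, contradicting injectivity. Hence $r=0$, and (c)${}\leq{}$(b).
\end{proof}

\subsection{Quasi-regular inclusions}\label{sec:qr}

All factors have separable predual. We write $\otimes_T$ for algebraic tensor products, $\ct_T$ for Connes tensor products, $\BHom$ and $\BEnd$ for bounded bimodule maps, and $[\,\cdot\,]$ for closed linear spans.

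An inclusion of type $\mathrm{II}_1$ factors $T\subset R$ is \emph{quasi-regular} if the quasi-normaliser $\cR=\QN_R(T)$ generates $R$. As in \cite{valvekens}, we only consider irreducible inclusions, i.e.\ $T'\cap R=\mathbb{C}1$. Then \cite[Lemma~2.5]{psv} gives the following facts.
\begin{itemize}
\item The inclusion is quasi-regular if and only if $L^2(R)$ is a direct sum of finite-index $T$-bimodules. Each irreducible finite-index bimodule has finite multiplicity in $L^2(R)$.
\item The algebra $\cR$ is the span of the spaces $H^0$ of bounded vectors in the finite-index subbimodules $H\subset L^2(R)$.
\item For each such $H$, multiplication defines bounded maps $H\ct_TL^2(R)\to L^2(R)$ and $L^2(R)\ct_TH\to L^2(R)$.
\end{itemize}

From now on, fix such a quasi-regular inclusion $T\subset R$. Let $\fC$ be the tensor category of finite-index $T$-bimodules generated by the finite-index subbimodules of $L^2(R)$. We assume that $T\subset R$ is \emph{unimodular}: every $H\in\fC$ has equal left and right dimension. The categorical trace on $\BEnd(H)$ is then $\Tr_H(x)=\sum_i\langle x\xi_i,\xi_i\rangle$, for any right Pimsner--Popa basis $(\xi_i)$ of $H$.

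Recall that $H^0$ is finitely generated and projective over $T$ on either side, and that $(H\ct_TK)^0=H^0\otimes_TK^0$. Every $T$-bimodule map from $H^0$ to a Hilbert $T$-bimodule is bounded. Indeed, the Gram matrix of the image of a basis commutes with the left action of $T$, so it lies in the finite-dimensional algebra $\BEnd(H)$.

Every von Neumann algebra $A$ with $T\subset A\subset R$ is a factor, and $T\subset A$ is again irreducible, quasi-regular and unimodular. We call $A$ an \emph{intermediate subfactor} and denote its quasi-normaliser $\QN_A(T)=A\cap\cR$ by the corresponding script letter $\cA$. Put
\[
\Hreg=L^2(A)\ct_T\Big(\bigoplus_{k\geq0}L^2(A)^{\ct_Tk}\Big)\ct_TL^2(A)\,.
\]
Decompose the middle factor into bimodules $H\in\fC$, with inclusion maps $\iota_H:H\to\Hreg$, $\xi\mapsto1\otimes\xi\otimes1$. By \cite[\S~4]{psv} (see also \cite[\S~4.2]{valvekens}),
\begin{equation}\label{eq:trace}
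\Tr(x)=\sum_H\Tr_H(\iota_H^*x\iota_H)
\end{equation}
is an n.s.f.\ trace on $\cM(T\subset A)=\BEnd_{A-A}(\Hreg)$. By definition, $\bt_n(T\subset A)$ is the $\cM(T\subset A)$-dimension of the $n$th cohomology of the Hochschild complex $\Hom_{T-T}(\cA^{\otimes_T\bullet},\Hreg)$.

\begin{lemma}\label{lem:onesided}
Let $A\subset B$ be intermediate subfactors, $\cY\subset L^2(B)$ a closed $T$-$A$-subbimodule and $Y=\cY\cap\cB$. There are countably many $K_k\in\fC$ and $T$-$A$-bimodular partial isometries $V_k:K_k\ct_TL^2(A)\to\cY$ with $\sum_kV_kV_k^*=1$. They identify $Y$ with the algebraic direct sum
\[
\bigoplus_k\,V_k^*V_k\,(K_k^0\otimes_T\cA)\,.
\]
In particular, $Y$ is a projective right $\cA$-module. If $\cY$ is a finite-index $A$-subbimodule, then $\BEnd_{T-A}(\cY)$ is finite-dimensional and finitely many $V_k$ suffice. The same statements hold with left and right exchanged.
\end{lemma}

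\begin{proof}
Any nonzero closed $T$-$A$-subbimodule contains a nonzero $K\in\fC$, and then it contains the range of the polar part of the multiplication map on $K\ct_TL^2(A)$. A maximal family of such partial isometries with orthogonal ranges gives the $V_k$.

Irreducible $T$-bimodules have finite multiplicity in $\cY$ and, by Frobenius reciprocity, in $K_k\ct_TL^2(A)$. Both $Y$ and $K_k^0\otimes_T\cA$ are spanned by the bounded vectors of the isotypical components, so they are respected by $V_k$ and $V_k^*$. Each isotypical component of $\cY$ is orthogonal to all but finitely many of the ranges. This proves the algebraic decomposition.

If $\cY$ is a finite-index $A$-bimodule, then $A\subset\BEnd_{-A}(\cY)$ has finite index. The conditional expectation onto $A$ therefore satisfies $E(x)\geq\delta x$ for all $x\geq0$ and some $\delta>0$ \cite{pp}. It maps $\BEnd_{T-A}(\cY)$ into $T'\cap A=\mathbb{C}1$, so this algebra has at most $\delta^{-1}$ nonzero pairwise orthogonal projections. The mirror statements follow by taking adjoints in $B$.
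\end{proof}

If $A\subset B$ is quasi-regular, then $L^2(B)=\bigoplus_j\cY_j$ for finite-index $A$-bimodules $\cY_j$. The same finiteness of multiplicities gives an algebraic direct sum of $\cA$-bimodules
\begin{equation}\label{eq:cosets}
\cB=\bigoplus_jY_j\,,\qquad Y_j=\cY_j\cap\cB\,.
\end{equation}

\section{An index inequality for towers of quasi-regular inclusions}

\subsection{Quasi-ascendant subfactors and almost-ascendant subcategories}

\begin{definition}
An intermediate subfactor $S$ is \emph{quasi-ascendant} in $R$ if there is an increasing family of subfactors $(S_\alpha)_{\alpha\leq\lambda}$, indexed by ordinals, such that $S_0=S$, $S_\lambda=R$, every $S_\alpha\subset S_{\alpha+1}$ is quasi-regular, and $S_\gamma=(\bigcup_{\alpha<\gamma}S_\alpha)''$ for limit ordinals $\gamma$.
\end{definition}

We do not require the steps $S_\alpha\subset S_{\alpha+1}$ to be unimodular.

All rigid $C^*$-tensor categories below have an irreducible unit and countably many irreducibles, and subcategories are full $C^*$-tensor subcategories. For $\cC\subset\cD$, the coset $\alpha\cC$ consists of the irreducibles contained in $\alpha\pi$ for some $\pi\in\cC$. Left cosets and double cosets are defined similarly. Following \cite{valvekens}, $\cC$ is \emph{almost normal} if every double coset is a finite union of one-sided cosets. We call $\cC$ \emph{almost ascendant} if it is joined to $\cD$ by a well-ordered chain of almost-normal inclusions, with unions taken at limit ordinals. The index $[\cD:\cC]$ is that of \cite[Definition~3.1]{krvv}; it is infinite exactly when there are infinitely many cosets.

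\subsection{The inequality and its consequences}

\begin{theorem}\label{thm:main}
Let $T\subset R$ be an irreducible, unimodular, quasi-regular inclusion of type $\mathrm{II}_1$ factors, and let $T\subset S\subset Q\subset R$ with $S$ quasi-ascendant in $R$. Let $n\geq0$ and suppose that $\bt_i(T\subset S)=0$ for all $i<n$. Then $\bt_i(T\subset R)=0$ for all $i<n$, and
\begin{equation}\label{eq:main}
[R:Q]\;\bt_n(T\subset R)\leq\bt_n(T\subset Q)\,.
\end{equation}
In particular, $\bt_n(T\subset R)=0$ if $[R:Q]=\infty$ and $\bt_n(T\subset Q)<\infty$. If $[R:Q]<\infty$, then \eqref{eq:main} is an equality.
\end{theorem}

When $S\subset R$ is quasi-regular, the first conclusion is a positive answer to \cite[Question~5.1]{valvekens}.

\begin{remark}
Crossed products by outer actions of groups show that the hypotheses are needed. For $\mathbb{Z}<\mathbb{F}_2$ the inequality fails in degree one, so some normality must be assumed. For $[\mathbb{F}_2,\mathbb{F}_2]\lhd\mathbb{F}_2$ the index is infinite and $\bt_1(\mathbb{F}_2)=1$, so the finiteness of $\bt_n(T\subset Q)$ cannot be omitted from the vanishing statement. For $\mathbb{F}_2^n\lhd\mathbb{F}_2^{n+1}$ the hypotheses hold in degree $n$ and the inequality fails in degree $n+1$.
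\end{remark}

\begin{corollary}\label{cor:cat}
Let $\cC\subset\cE\subset\cD$ be rigid $C^*$-tensor categories with $\cC$ almost ascendant in $\cD$. If $\bt_i(\cC)=0$ for all $i<n$, then $\bt_i(\cD)=0$ for all $i<n$ and
\[
[\cD:\cE]\;\bt_n(\cD)\leq\bt_n(\cE)\,.
\]
\end{corollary}

\begin{proof}
By \cite{bhp}, we can realise $\cD$ by bimodules $H_\alpha$ over a type $\mathrm{II}_1$ factor $M$, with equal left and right dimensions. Put $T=M\ct M^{\mathrm{op}}$. The symmetric enveloping construction assigns to each subcategory $\cC'\subset\cD$ a factor $S_{\cC'}$ with $T\subset S_{\cC'}\subset S_\cD$ and
\[
L^2(S_{\cC'})=\bigoplus_{\alpha\in\Irr(\cC')}H_\alpha\otimes\overline{H_\alpha}\,.
\]
The inclusion $T\subset S_\cD$ is irreducible, unimodular and quasi-regular, and $\bt_i(T\subset S_{\cC'})=\bt_i(\cC')$; see \cite[\S~2.5, Proposition~3.12, \S~7.2]{psv}. Products of the summands indexed by $\alpha$ and $\pi$ span the summands indexed by the irreducibles in $\alpha\pi$.

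Thus the summands indexed by a coset $\alpha\cC'$ form the right $S_{\cC'}$-module generated by $H_\alpha\otimes\overline{H_\alpha}$, which has finite dimension. The same holds on the left. As observed in \cite[Remark~3.2]{valvekens}, almost-normal inclusions therefore become quasi-regular inclusions. So $S_\cC$ is quasi-ascendant in $S_\cD$, and Theorem~\ref{thm:main} applies.

If $\cE$ has infinitely many cosets, then $\BEnd_{T-S_\cE}(L^2(S_\cD))$ is infinite-dimensional. Hence $[S_\cD:S_\cE]=\infty$ by Lemma~\ref{lem:onesided}, and \eqref{eq:main} is the required inequality. Otherwise, it follows from the scaling formula $\bt_n(\cE)=[\cD:\cE]\,\bt_n(\cD)$ of \cite[\S~3]{krvv}.
\end{proof}

Theorem~3.8 of \cite{valvekens} is the first conclusion of this corollary for almost-normal $\cC$. Since the $L^2$-Betti numbers of a discrete quantum group of Kac type equal those of the associated representation category \cite{krvv}, the corollary applies to such quantum groups too. In degree one it gives an analogue of Schreier's theorem on normal subgroups of free groups.

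\begin{corollary}
Let $\cD$ be a rigid $C^*$-tensor category with $\bt_1(\cD)>0$, for instance the representation category of a free unitary quantum group. If a finitely generated subcategory $\cE$ contains an almost-ascendant subcategory of $\cD$ with infinitely many irreducibles, then $[\cD:\cE]<\infty$.
\end{corollary}

\begin{proof}
A category with infinitely many irreducibles has $\bt_0=0$ \cite[Proposition~9.1]{psv}. By \cite{krvv}, finitely generated categories have finite $\bt_1$, and the free unitary quantum groups have $\bt_1=1$. Apply Corollary~\ref{cor:cat} with $n=1$.
\end{proof}

\subsection{Proof of the inequality}

There are three steps. We first define $L^2$-Betti numbers for bimodules over two possibly different intermediate subfactors, and express them through supports of cocycles. We then determine what happens when one of the subfactors is changed. Finally, we compare the supports along a quasi-regular inclusion.

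\subsubsection{Betti numbers of bimodules}

Call a $T$-bimodule \emph{discrete} if it is a countable algebraic direct sum of bimodules $H^0$ with $H\in\fC$. All morphisms $H^0\to K^0$ are bounded, so the discrete bimodules form a semisimple abelian category, with the usual kernels and cokernels. For intermediate subfactors $A$ and $B$, let $\Bim(A,B)$ be the abelian category of $\cA$-$\cB$-bimodules that are discrete over $T$. For $H\in\fC$, put
\[
F(H)=\cA\otimes_TH^0\otimes_T\cB\,,\qquad\overline{F}(H)=L^2(A)\ct_TH\ct_TL^2(B)\,.
\]
We add the subscript $A,B$ when needed. Since $\Hom(F(H),X)=\Hom_{T-T}(H^0,X)$, the objects $F(H)$ are projective. Every object is a quotient of a countable direct sum of them.

Every morphism $F(H)\to F(K)$ extends to a bounded map $\overline{F}(H)\to\overline{F}(K)$. Indeed, its restriction to $H^0$ is given by a bounded map $v:H\to H_1\ct_TK\ct_TH_2$, for finite-index subbimodules $H_1\subset L^2(A)$ and $H_2\subset L^2(B)$. The extension is $1\otimes v\otimes1$ followed by two bounded multiplication maps.

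By a \emph{projective object} we always mean a countable direct sum $P=\bigoplus_je_jF(H_j)$, where the $e_j$ are idempotent endomorphisms. Its \emph{completion} is the \emph{algebraic} direct sum
\[
\widehat{P}=\bigoplus_je_j\overline{F}(H_j)\,.
\]
A sum of finitely many of these summands is called a \emph{block}. A morphism $P\to P'$ extends uniquely to a map $\widehat{P}\to\widehat{P'}$ that sends each block boundedly into a block. In particular, differentials, chain maps and chain homotopies extend to completions.

Let $\cG=\cG_{A,B}$ be the Hilbert direct sum of countably infinitely many copies of each $\overline{F}(H)$, $H\in\Irr(\fC)$, and put $\cM=\cM_{A,B}=\BEnd_{A-B}(\cG)$. Formula \eqref{eq:trace} defines an n.s.f.\ weight on $\cM$. It is a trace: we have $\cG_{R,R}\cong\Hreg$ for $T\subset R$, and the weight on $\cM_{A,B}$ is the pullback of the trace on $\cM_{R,R}$ under $x\mapsto1\otimes_Ax\otimes_B1$.

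A Hilbert $A$-$B$-bimodule $\cK$ is \emph{regular} if $\cK\cong p\cG$ for a projection $p\in\cM$, and we then put $\dim_{A,B}\cK=\Tr(p)$. Blocks are regular and have finite dimension. By polar decomposition, the closed span of the ranges of countably many bounded bimodule maps defined on regular bimodules is regular.

For projective $P$, let $\Phi(P)$ be the space of bounded bimodule maps from $\cG$ into a block of $\widehat{P}$. This is an elementary right $\cM$-module, and $\Phi$ is an additive functor. For $X\in\Bim(A,B)$ with projective resolution $P_\bullet$, define
\[
\cT_n(X)=H_n(\Phi(P_\bullet))\,,\qquad b_n(X)=\dim\cT_n(X)\,.
\]
By the comparison theorem and the horseshoe lemma, the functors $\cT_n$ do not depend on the resolution and give long exact sequences. They commute with countable direct sums.

For a block $\cW\subset\widehat{P}_n$, put
\[
Z(\cW)=\cW\cap\ker\partial\,,\qquad N(\cW)=\overline{\cW\cap\im\partial}\,,\qquad h(\cW)=Z(\cW)\ominus N(\cW)\,.
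\]
Note that $N(\cW)$ is the closure of the directed union
\begin{equation}\label{eq:boundaries}
\bigcup_{\cW'}\partial\big(\cW'\cap\partial^{-1}(\cW)\big)
\end{equation}
over the blocks $\cW'\subset\widehat{P}_{n+1}$, and that each $\cW'\cap\partial^{-1}(\cW)$ is the kernel of a bounded bimodule map.

A \emph{cocycle} on $\widehat{P}_n$ is a bimodule map $c$ from $\widehat{P}_n$ to a Hilbert $A$-$B$-bimodule that is bounded on blocks and satisfies $c\partial=0$. Its \emph{support} $\supp(c)$ is the closure of $c(\ker\partial)$, a regular bimodule.

We write $P^A_\bullet$ for the bar resolution of $\cA\in\Bim(A,A)$, so that $P^A_k=\cA^{\otimes_T(k+2)}$.

\begin{lemma}\label{lem:formulas}
With the above notation,
\begin{enumerate}[(i)]
\item $b_n(X)=\sup_\cW\dim_{A,B}h(\cW)$, where $\cW$ runs through any cofinal family of blocks of $\widehat{P}_n$;
\item $b_n(X)=\sup_c\dim_{A,B}\supp(c)$, where $c$ runs through the cocycles on $\widehat{P}_n$;
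\item $b_n(\cA)=\bt_n(T\subset A)$ for $\cA\in\Bim(A,A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The module $\cT_n(X)$ is the directed union of the quotients $I/I'$, where $I=\BHom(\cG,Z(\cW))$ and $I'=I\cap\im\Phi(\partial)$. After embedding $\cW$ in $\cG$, these are right ideals of $\cM$. Every regular bimodule is the range of a partial isometry on $\cG$. So, by \eqref{eq:boundaries}, $\ell(I)$ and $\ell(I')$ are the projections onto $Z(\cW)$ and $N(\cW)$. Now use \eqref{eq:ideal}.

(ii) The closure of the range of a cocycle is regular, so we may assume that it takes values in $\cG$. As $\Hom_\cM(p\cM,\cM)=\cM p$, such cocycles are exactly the module maps $\Phi(P_n)\to\cM$ that vanish on boundaries. The assertion is the equality of (a) and (b) in Proposition~\ref{prop:duality}.

(iii) Let $\Hreg$ be the regular bimodule of $T\subset A$ and $\cM'=\cM(T\subset A)$. This is a properly infinite corner of $\cM_{A,A}$ with the same trace, and $\Hreg$ contains infinitely many copies of each summand of $\widehat{P}^A_\bullet$. Apply Proposition~\ref{prop:duality} to $\cM'$ and the complex $E_\bullet$ of bounded bimodule maps from $\Hreg$ into blocks of $\widehat{P}^A_\bullet$. Every cocycle can be taken to have values in $\Hreg$, so (b) equals $b_n(\cA)$ by (ii).

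To identify (c), write a summand $\overline{F}(H)$ as $p\Hreg$. Restriction to $H$ defines a left $\cM'$-linear map
\[
\cM'p=\BHom_{A-A}(\overline{F}(H),\Hreg)\longrightarrow\Hom_{T-T}(H^0,\Hreg)\,.
\]
The target is a Hilbert space for the norm $\Tr_H(v^*v)^{1/2}$, and the map is an $L^2$-isometry by \eqref{eq:trace}. Its range is dense, since it contains every $v$ with values in a finite sum of subbimodules $H_1\ct_TK\ct_TH_2$. So the target is $L^2(\cM')p=\Hom_{\cM'}(p\cM',L^2(\cM'))$. By continuity, this identification is compatible with morphisms $F(H)\to F(K)$. Hence $\Hom_{\cM'}(E_\bullet,L^2(\cM'))$ is the Hochschild complex defining $\bt_n(T\subset A)$.
\end{proof}

\subsubsection{Induction and restriction}

\begin{lemma}\label{lem:tensor}
Let $A\subset B$ and $D$ be intermediate subfactors, and let $P_\bullet$ be a projective resolution of $X\in\Bim(A,D)$. Let $\cY$ be either the $B$-$A$-bimodule $L^2(B)$ or a finite-index $A$-subbimodule of $L^2(B)$, and put $Y=\cY\cap\cB$. Then $Y\otimes_\cA P_\bullet$ is a projective resolution of $Y\otimes_\cA X$, in $\Bim(B,D)$ or $\Bim(A,D)$ respectively. The spaces $\cY\ct_A\cW$ form a cofinal family of blocks, and
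\[
Z(\cY\ct_A\cW)=\cY\ct_AZ(\cW)\,,\qquad h(\cY\ct_A\cW)=\cY\ct_Ah(\cW)\,.
\]
In the first case $b_n(\cB\otimes_\cA X)=b_n(X)$. In the second case $b_n(X)=0$ implies $b_n(Y\otimes_\cA X)=0$. The same holds for tensor products on the right.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:onesided}, $Y$ is a flat right $\cA$-module, so $Y\otimes_\cA P_\bullet$ is a resolution. In the first case, $Y\otimes_\cA F_{A,D}(H)=F_{B,D}(H)$. In the second case, the mirror version of Lemma~\ref{lem:onesided} gives $Y\cong e(\cA\otimes_TK^0)$ and $\cY\cong e(L^2(A)\ct_TK)$ for some $K\in\fC$ and a projection $e$. Thus
\[
Y\otimes_\cA F_{A,D}(H)\cong(e\otimes1\otimes1)F_{A,D}(K\ct_TH)\,.
\]
In both cases we obtain a projective object with completion $\cY\ct_A\overline{F}_{A,D}(H)$. By continuity, the completed differentials are $1\otimes\partial$.

The functor $\cY\ct_A-$ is a normal $*$-functor. It therefore preserves kernels, closures of ranges and closures of directed unions. Together with \eqref{eq:boundaries}, this gives the formulas for $Z$ and $h$. Finally, $L^2(B)\ct_A-$ preserves dimensions by \eqref{eq:trace}, and a regular bimodule of dimension zero is zero. The last assertions now follow from Lemma~\ref{lem:formulas}(i).
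\end{proof}

The next computation is similar to the one for Markov inclusions in \cite[\S~3.2]{krvv}.

\begin{lemma}\label{lem:restrict}
Let $Q$ be an intermediate subfactor and $\cK$ a regular $R$-$R$-bimodule. Then $\cK$ is regular as an $R$-$Q$-bimodule, and
\[
\dim_{R,Q}\cK=[R:Q]\,\dim_{R,R}\cK\,.
\]
\end{lemma}

\begin{proof}
Take $V_k:K_k\ct_TL^2(Q)\to L^2(R)$ as in Lemma~\ref{lem:onesided}, with $\cY=L^2(R)$. Let $(\eta_{kj})_j$ be a right basis of $K_k$ and put $a_{kj}=V_k(\eta_{kj}\otimes1)\in\cR$. Since $V_k$ is $T$-bimodular, $\sum_ja_{kj}a_{kj}^*$ commutes with $T$, so it is a scalar $d_k$. Taking the trace gives $d_k=\sum_j\|a_{kj}\|_2^2$. This is the right $Q$-dimension of the range of $V_k$, because $(\eta_{kj}\otimes1)_j$ is a right $Q$-basis of $K_k\ct_TL^2(Q)$. Hence $\sum_kd_k=[R:Q]$.

For each summand $\overline{F}_{R,R}(H)$ of $\cG_{R,R}$, we have partial isometries
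\[
1\otimes1\otimes V_k:\overline{F}_{R,Q}(H\ct_TK_k)\to\overline{F}_{R,R}(H)
\]
whose range projections sum to the identity. So $\cG_{R,R}$ is regular as an $R$-$Q$-bimodule. Write $\cK=p\cG_{R,R}$, and let $(\xi_i^H)_i$ be the image under $\iota_H$ of a right basis of $H$. Tensor products of right bases are right bases, and $p$ is right $R$-linear. Therefore
\[
\dim_{R,Q}\cK=\sum_{H,i,k,j}\langle p(\xi_i^Ha_{kj}),\xi_i^Ha_{kj}\rangle
=\sum_kd_k\sum_{H,i}\langle p\xi_i^H,\xi_i^H\rangle=[R:Q]\Tr(p)\,.\qedhere
\]
\end{proof}

\subsubsection{Supports of cocycles}

Let $A\subset B$ be intermediate subfactors. We have inclusions of complexes
\[
P^A_\bullet\subset\cB\otimes_\cA P^A_\bullet\subset\cB\otimes_\cA P^A_\bullet\otimes_\cA\cB\subset P^B_\bullet\,,
\]
which extend to inclusions of their completions. Let $c$ be a cocycle on $\widehat{P}^B_n$ with values in a Hilbert $B$-bimodule $\cK$. We write $\cK_A$ for the support of its restriction to $\widehat{P}^A_n$. By Lemma~\ref{lem:tensor}, the supports of $c$ on the four completed complexes are
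\begin{equation}\label{eq:supports}
\cK_A\subset[B\cK_A]\subset[B\cK_AB]\subset\cK_B\,.
\end{equation}
We now give conditions under which the last two inclusions are equalities. Put $X_k=\cB^{\otimes_\cA(k+2)}\in\Bim(B,B)$ for $k\geq0$.

\begin{proposition}\label{prop:generate}
Suppose that $b_{n-k}(X_k)=0$ for $1\leq k\leq n$. Then $\cK_B=[B\cK_AB]$ for every cocycle on $\widehat{P}^B_n$. The hypothesis holds if $A\subset B$ is quasi-regular and $\bt_i(T\subset A)=0$ for all $i<n$.
\end{proposition}

\begin{proof}
The relative bar complex $\cdots\to X_1\to X_0\to X_{-1}=\cB\to0$ is exact. Let $J_k$ be the kernel of $X_k\to X_{k-1}$. The short exact sequences $0\to J_k\to X_k\to J_{k-1}\to0$ give
\[
b_{n-k}(J_{k-1})\leq b_{n-k}(X_k)+b_{n-k-1}(J_k)\qquad(1\leq k\leq n),
\]
where $b_{-1}=0$. Hence $b_{n-1}(J_0)=0$, so the map $\cT_n(X_0)\to\cT_n(\cB)$ has zero-dimensional cokernel. This map is induced by the inclusion $\cB\otimes_\cA P^A_\bullet\otimes_\cA\cB\subset P^B_\bullet$.

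Let $c'$ be $c$ followed by the projection onto the orthogonal complement of $[B\cK_AB]$. This is a cocycle, and we may assume that it takes values in $\cG$. By \eqref{eq:supports}, the induced map $\cT_n(\cB)\to\cM$ vanishes on the image of $\cT_n(X_0)$. Its range is therefore a zero-dimensional right ideal, which is zero by \eqref{eq:ideal}. So $\supp(c')=0$, i.e.\ $\cK_B=[B\cK_AB]$.

If $A\subset B$ is quasi-regular, then by \eqref{eq:cosets}, $X_k$ is a direct sum of bimodules
\[
\cB\otimes_\cA Y_{j_1}\otimes_\cA\cdots\otimes_\cA Y_{j_k}\otimes_\cA\cA\otimes_\cA\cB\,.
\]
For $i<n$ we have $b_i(\cA)=0$ by Lemma~\ref{lem:formulas}(iii). Repeated application of Lemma~\ref{lem:tensor} then gives $b_i(X_k)=0$.
\end{proof}

The second equality needs no vanishing assumption.

\begin{proposition}\label{prop:invariant}
If $A\subset B$ is quasi-regular, then $[B\cK_AB]=[B\cK_A]$ for every $n$ and every cocycle on $\widehat{P}^B_n$.
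\end{proposition}

\begin{proof}
Let $P'_\bullet$ be the complex $P^B_\bullet$, regarded in $\Bim(B,A)$. Decompose $\cB^{\otimes_Tk}$ into summands $H^0$, and decompose the last tensor factor of $P^B_k$ as in \eqref{eq:cosets}. Then $P'_k$ is the direct sum of the bimodules $\cB\otimes_TH^0\otimes_TY_j$. By Lemma~\ref{lem:onesided} it is projective, and its completion is the algebraic direct sum
\[
\widehat{P'_k}=\bigoplus_{H,j}L^2(B)\ct_TH\ct_T\cY_j\subset\widehat{P}^B_k\,.
\]
By continuity, its differential is the restriction of that of $\widehat{P}^B_\bullet$.

Both $\cB\otimes_\cA P^A_\bullet$ and $P'_\bullet$ are projective resolutions of $\cB$ in $\Bim(B,A)$, and the inclusion of the first in the second lifts the identity. This inclusion is thus a homotopy equivalence, and it remains one after completion. So every cycle in $\widehat{P'_n}$ is homologous to a cycle in the completion of $\cB\otimes_\cA P^A_n$. By \eqref{eq:supports}, $c$ maps it into $[B\cK_A]$.

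Now let $z\in\widehat{P}^A_n$ be a cycle and $y\in Y_j$. Then $zy$ is a cycle of $\widehat{P}^B_n$, and it lies in $\widehat{P'_n}$ because $L^2(A)y\subset\cY_j$. Hence $c(z)y=c(zy)\in[B\cK_A]$. We have shown that $\cK_A\cB\subset[B\cK_A]$. Since $\cB$ is strongly dense in $B$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(S_\alpha)_{\alpha\leq\lambda}$ be a chain joining $S$ to $R$. We prove by transfinite induction on $\alpha$ that
\begin{equation}\label{eq:claim}
\cK_{S_\alpha}=[S_\alpha\cK_S]\quad\text{for all $m\leq n$ and all cocycles on }\widehat{P}^{S_\alpha}_m\,.
\end{equation}
For $m<n$ we have $\cK_S=0$, by the hypothesis and Lemma~\ref{lem:formulas}. So \eqref{eq:claim} implies that $\bt_m(T\subset S_\alpha)=0$ for all $m<n$.

The case $\alpha=0$ is trivial. If \eqref{eq:claim} holds for $\alpha$, then Propositions~\ref{prop:generate} and~\ref{prop:invariant} apply to $S_\alpha\subset S_{\alpha+1}$ in each degree $m\leq n$. They give
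\[
\cK_{S_{\alpha+1}}=[S_{\alpha+1}\cK_{S_\alpha}]=[S_{\alpha+1}\cK_S]\,.
\]

Let $\gamma$ be a limit ordinal, put $B=S_\gamma$, and let $c$ be a cocycle on $\widehat{P}^B_m$. Put $\cL=[B\cK_S]$. For each $\alpha<\gamma$ we have $\cL=[B\cK_{S_\alpha}]$, so $\cL$ is a right $S_\alpha$-module. Hence $\cL$ is a $B$-bimodule. Since multiplicities in $L^2(B)$ are finite, $\cB=\bigcup_{\alpha<\gamma}\cS_\alpha$. Thus every block of $\widehat{P}^B_m$ lies in the completion of $\cB\otimes_{\cS_\alpha}P^{S_\alpha}_m\otimes_{\cS_\alpha}\cB$ for some $\alpha<\gamma$. By \eqref{eq:supports}, $c$ maps the cycles of this block into $[B\cK_{S_\alpha}B]=\cL$. So $\cK_B=\cL$, which completes the induction and proves the first conclusion.

Now let $c$ be a cocycle on $\widehat{P}^R_n$. As $\cK_S\subset\cK_Q$, \eqref{eq:claim} gives $\cK_R=[R\cK_Q]$. The right-hand side is the support of a cocycle for the resolution $\cR\otimes_\cQ P^Q_\bullet$ of $\cR\otimes_\cQ\cQ\in\Bim(R,Q)$. By Lemmas~\ref{lem:restrict}, \ref{lem:formulas} and~\ref{lem:tensor},
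\[
[R:Q]\,\dim_{R,R}\cK_R=\dim_{R,Q}[R\cK_Q]\leq b_n(\cR\otimes_\cQ\cQ)=\bt_n(T\subset Q)\,.
\]
Taking the supremum over $c$ proves \eqref{eq:main}.

Finally, suppose that $[R:Q]<\infty$. Lemma~\ref{lem:onesided}, with $\cY=L^2(R)$, shows that $P^R_\bullet$ is also a projective resolution of $\cR$ in $\Bim(R,Q)$, with the same completion and a common cofinal family of blocks. So, by Lemmas~\ref{lem:formulas}, \ref{lem:tensor} and~\ref{lem:restrict},
\[
\bt_n(T\subset Q)=\sup_\cW\dim_{R,Q}h(\cW)=[R:Q]\,\bt_n(T\subset R)\,.\qedhere
\]
\end{proof}

\section{An index inequality for weakly normal subgroups}

Applied to crossed products, Theorem~\ref{thm:main} is a statement about chains of almost-normal subgroups. For groups, a weaker condition on each step suffices. All groups in this section are countable and discrete.

\begin{definition}
Let $n\geq1$. A subgroup $\Lambda<\Lambda'$ is \emph{$n$-normal} if
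\[
\bt_i\big(g_0\Lambda g_0^{-1}\cap\cdots\cap g_k\Lambda g_k^{-1}\big)=0
\]
for all $k\geq1$ and $i\geq0$ with $i+k\leq n$, and all $g_0,\ldots,g_k\in\Lambda'$.
\end{definition}

This forces $\bt_i(\Lambda)=0$ for $i<n$, and for almost-normal subgroups it is equivalent to that condition. A subgroup is $1$-normal exactly when all intersections $\Lambda\cap g\Lambda g^{-1}$ are infinite, which is the s-normality of \cite{pt}.

\begin{theorem}\label{thm:groups}
Let $\Lambda<\Delta<\Gamma$. Suppose that $\Lambda$ is joined to $\Gamma$ by a well-ordered chain of $n$-normal inclusions, with unions taken at limit ordinals. Then
\[
[\Gamma:\Delta]\;\bt_n(\Gamma)\leq\bt_n(\Delta)\,.
\]
\end{theorem}

Take $\Delta=\Lambda$ and a chain with one step. Theorem~1.3 of \cite{bfs} obtains $\bt_n(\Gamma)=0$ from $n$-normality and $\bt_n(\Lambda)=0$; we see that $\bt_n(\Lambda)<\infty$ suffices when the index is infinite. The case $n=1$, $\Delta=\Lambda$ of the theorem is \cite[Theorem~5.12]{pt}.

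\begin{corollary}
If a finitely generated subgroup of infinite index in $\Gamma$ contains an infinite subnormal subgroup of $\Gamma$, then $\bt_1(\Gamma)=0$.
\end{corollary}

\begin{proof}
Infinite normal subgroups are $1$-normal, and finitely generated groups have finite $\bt_1$.
\end{proof}

This answers Hillman's question. It also follows from Theorem~\ref{thm:main}.

\subsection{Cohomology with affiliated coefficients}

Let $\Gamma\curvearrowright(\Omega,\mu)$ be a probability measure preserving action, and let $\cU$ be the algebra of operators affiliated with $L^\infty(\Omega)\rtimes\Gamma$. If $q\in L^\infty(\Omega)$ is a projection fixed by a subgroup $\Sigma<\Gamma$, then $q\cU$ is a $\Sigma$-$\cU$-bimodule. If $q=\sum_je_j$ for orthogonal projections $e_j$, then
\begin{equation}\label{eq:product}
q\cU\cong\prod_je_j\cU\,,
\end{equation}
since every series $\sum_jv_j$ with $v_j\in e_j\cU$ converges in measure.

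\begin{lemma}\label{lem:coeff}
We have $\dim_\cU H^i(\Sigma;q\cU)=\mu(q)\bt_i(\Sigma)$. If $\bt_i(\Sigma)=0$, then $H^i(\Sigma;q\cU)=0$.
\end{lemma}

\begin{proof}
Let $\cU_\Sigma$ be the algebra of operators affiliated with $L(\Sigma)$. It acts on $\cU q$ from the right and is von Neumann regular, so
\[
H_i(\Sigma;\cU q)=\cU q\otimes_{\cU_\Sigma}H_i(\Sigma;\cU_\Sigma)\,.
\]
The map $x\mapsto xq$ scales the trace of $L(\Sigma)$ by $\mu(q)$. So the exact functor $\cU q\otimes_{\cU_\Sigma}-$ scales the dimension of finitely generated projective modules by $\mu(q)$. By additivity and continuity it does so for all modules, as in \cite[Theorem~6.29]{lueck}. Self-injectivity of $\cU$ gives
\[
H^i(\Sigma;q\cU)=\Hom_\cU(H_i(\Sigma;\cU q),\cU)\,.
\]
Finally, the dual of a $\cU$-module has the same dimension as the module, and vanishes when this dimension is zero \cite[Corollaries~3.3 and~3.4]{thom}.
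\end{proof}

\begin{proposition}\label{prop:injective}
Let $\Sigma<\Sigma'$ be an $n$-normal inclusion of subgroups of $\Gamma$. Let $q\in L^\infty(\Omega)$ be a $\Sigma$-invariant projection and put $q'=\bigvee_{g\in\Sigma'}g\cdot q$. Then the map
\[
H^n(\Sigma';q'\cU)\to H^n(\Sigma;q\cU)
\]
given by restriction and multiplication by $q$ is injective.
\end{proposition}

\begin{proof}
For $\omega=(x_0,\ldots,x_k)\in(\Sigma'/\Sigma)^{k+1}$, put $q_\omega=\prod_jx_j\cdot q$. Consider the \v{C}ech complex of $\Sigma'$-modules
\[
C^k=\prod_{\omega\in(\Sigma'/\Sigma)^{k+1}}q_\omega\cU\,,\qquad(df)(\omega)=q_\omega\sum_j(-1)^jf(x_0,\ldots,\widehat{x}_j,\ldots)\,,
\]
where $(gf)(\omega)=u_gf(g^{-1}\omega)$. Augment it by $C^{-1}=q'\cU$. Choose orthogonal projections $e_x\leq x\cdot q$ in $L^\infty(\Omega)$ with sum $q'$. By \eqref{eq:product}, we can define $(sf)(\omega)=\sum_xe_xf(x,\omega)$. Since $e_xq_{(x,\omega)}=e_xq_\omega$, we have $ds+sd=1$. So the augmented complex is exact.

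Each $C^k$ is a product of modules coinduced from the stabilisers $\Sigma^\omega$, which are intersections of $k+1$ conjugates of $\Sigma$. Shapiro's lemma and Lemma~\ref{lem:coeff} give
\[
H^{n-k}(\Sigma';C^k)=\prod_{\text{orbits}}H^{n-k}(\Sigma^\omega;q_\omega\cU)=0\qquad(1\leq k\leq n).
\]
Let $J^k=\ker(C^k\to C^{k+1})$. The sequences $0\to J^k\to C^k\to J^{k+1}\to0$ show, by descending induction from $k=n$, that $H^{n-k}(\Sigma';J^k)=0$ for $1\leq k\leq n$. The case $k=1$ implies that $H^n(\Sigma';q'\cU)$ injects into $H^n(\Sigma';C^0)=H^n(\Sigma;q\cU)$.
\end{proof}

\subsection{Proof of the inequality}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
For finite index, this is the usual scaling formula. So assume that $\Gamma/\Delta$ is infinite, and let $\Omega=[0,1]^{\Gamma/\Delta}$ with the Bernoulli action. Fix $0<\varepsilon<1$, and let $p$ be the indicator of the event that the coordinate at the trivial coset is less than $\varepsilon$. Then $p$ is $\Delta$-invariant, $\mu(p)=\varepsilon$ and $\bigvee_{g\in\Gamma}g\cdot p=1$.

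Let $(\Lambda_\alpha)_{\alpha\leq\lambda}$ be the chain, and put $p_\alpha=\bigvee_{g\in\Lambda_\alpha}g\cdot p$. We claim that
\[
H^n(\Lambda_\alpha;p_\alpha\cU)\to H^n(\Lambda;p\cU)
\]
is injective for every $\alpha$. Successor steps follow from Proposition~\ref{prop:injective}.

Let $\gamma$ be a limit ordinal, and let $c\in H^n(\Lambda_\gamma;p_\gamma\cU)$ be in the kernel. Choose an increasing sequence $\alpha_j<\gamma$ with $\Lambda_\gamma=\bigcup_j\Lambda_{\alpha_j}$. By induction, $c$ has zero image in each $H^n(\Lambda_{\alpha_l};p_{\alpha_l}\cU)$. For fixed $j$, \eqref{eq:product} gives an isomorphism of $\Lambda_{\alpha_j}$-modules
\[
p_\gamma\cU\cong p_{\alpha_j}\cU\times\prod_{l\geq j}(p_{\alpha_{l+1}}-p_{\alpha_l})\cU\,.
\]
Hence $c$ restricts to zero in $H^n(\Lambda_{\alpha_j};p_\gamma\cU)$. Since $\Lambda_{\alpha_j}$ is $n$-normal in its successor, $\bt_{n-1}(\Lambda_{\alpha_j})=0$. So $H^{n-1}(\Lambda_{\alpha_j};p_\gamma\cU)=0$ by Lemma~\ref{lem:coeff}. The Milnor exact sequence
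\[
0\to{\varprojlim_j}^1\,H^{n-1}(\Lambda_{\alpha_j};p_\gamma\cU)\to H^n(\Lambda_\gamma;p_\gamma\cU)\to\varprojlim_jH^n(\Lambda_{\alpha_j};p_\gamma\cU)
\]
now shows that $c=0$. This proves the claim.

For $\alpha=\lambda$, we obtain an injective $\cU$-linear map $H^n(\Gamma;\cU)\to H^n(\Lambda;p\cU)$, which factors through $H^n(\Delta;p\cU)$. By Lemma~\ref{lem:coeff}, $\bt_n(\Gamma)\leq\varepsilon\,\bt_n(\Delta)$. As $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\section{Concluding remarks}

We have not obtained a common generalisation of Theorems~\ref{thm:main} and~\ref{thm:groups}. The hypothesis of Proposition~\ref{prop:generate} is the natural counterpart of $n$-normality for intermediate subfactors $A\subset B$. Since $b_n(X_0)=\bt_n(T\subset A)$, the proof of that proposition shows that this hypothesis alone implies
\[
\bt_n(T\subset B)\leq\bt_n(T\subset A)\,.
\]
Our two ways of inserting the index need more. Proposition~\ref{prop:invariant} uses quasi-regularity of $A\subset B$. Proposition~\ref{prop:injective} uses that the translates of $q$ commute, and we know no substitute for this in a general quasi-regular inclusion.

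\begin{question}
Let $A\subset B$ be intermediate subfactors with $b_{n-k}(\cB^{\otimes_\cA(k+2)})=0$ for $1\leq k\leq n$. Does it follow that $[B:A]\,\bt_n(T\subset B)\leq\bt_n(T\subset A)$?
\end{question}

\end{document}
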